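\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tv}{Tv}
\def\R{{\mathbb R}}

\title{The number of Tverberg partitions in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the planar case of Sierksma's conjecture up to a subexponential factor:

Any $3r-2$ points in the plane have at least $((r-1)!)^2e^{-o(r)}$ partitions into $r$ parts whose convex hulls share a point. For large $r$, the conjectured bound $((r-1)!)^2$ itself holds for every generic set whose halfplane depth exceeds the smallest possible value $r$ by at least $r^{24/25}$.
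\end{abstract}

\maketitle

\section{Introduction}

By Tverberg's theorem \cite{tverberg}, \emph{any set $P$ of $(d+1)(r-1)+1$ points in $\R^d$ can be split into $r$ parts whose convex hulls have a common point.} Let $\Tv(P)$ be the number of such unordered partitions.

Gerard Sierksma conjectured in 1979 that always $\Tv(P)\ge((r-1)!)^d$, see \cite[Section~4.1]{survey}. Equality holds for $d+1$ small clusters of $r-1$ points around one central point, and for many other configurations \cite{white,bln}. The conjecture is easy for $d=1$ and for $r=2$. Hell \cite{hell-constraints} proved it for $d=2$, $r=3$, and Sober\'on \cite{soberon} recently gave an elementary proof of this case.

For prime $r$, Vu\'ci\'c and \v{Z}ivaljevi\'c \cite{vz} obtained the bound $\frac1{(r-1)!}(r/2)^{(d+1)(r-1)/2}$ by equivariant methods. Hell extended it to prime powers \cite{hell-prime} and proved the bound $(r-d)!$ for all $r$ \cite{hell-birch}. Further bounds beyond prime powers are due to M.~Blagojevi\'c and P.~Blagojevi\'c \cite{bb1,bb2}. In the plane, the bounds of \cite{vz} and \cite{hell-birch} are $r^{(1/2+o(1))r}$ and $r^{(1+o(1))r}$, against the conjectured $r^{2r}e^{-2r+o(r)}$. To our knowledge, the exponential rate of the minimum of $\Tv(P)$ as $r\to\infty$ has not been determined in any dimension $d\ge2$. We determine it for $d=2$.

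Call a finite planar set $P$ \emph{generic} if no three of its points are collinear and no three of the lines they span meet at a point outside $P$. The \emph{depth of $P$} is the largest $k$ for which there is a point $x$ such that every closed halfplane containing $x$ contains at least $k$ points of $P$. A set of $3r-2$ points has depth at least $r$.

\begin{theorem}[Sierksma's bound in the plane]
\label{theorem:main}
There is an absolute constant $C$ such that, for every $r\ge2$ and every set $P$ of $3r-2$ points in $\R^2$,
\begin{equation}
\label{eq:all}
\Tv(P)\ge((r-1)!)^2\exp\bigl(-Cr^{9/10}\log r\bigr).
\end{equation}
If $P$ is generic and has depth $r+s$, then
\begin{equation}
\label{eq:generic}
\Tv(P)\ge((r-1)!)^2\exp\Bigl(\frac{s^2}{6r}-Cr^{9/10}\log r\Bigr).
\end{equation}
\end{theorem}

\begin{remark}
Together with the cluster example, \eqref{eq:all} shows that the minimum of $\Tv(P)$ is $((r-1)!)^2e^{-o(r)}$. By \eqref{eq:generic}, for large $r$ Sierksma's conjecture holds as stated for every generic planar set with $s\ge r^{24/25}$. We fall short of the exact planar conjecture: for sets of smaller depth the subexponential loss remains. We prove nothing for $d\ge3$.
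\end{remark}

One step of the proof resembles the argument by which Avvakumov and Karasev \cite{ak} proved Tverberg's theorem for polytopes. They find a zero of Sarkaria's map without a group action. Over each linear functional they choose a sufficiently acyclic set on which the functional is non-negative, and they compare the resulting copy of the sphere of functionals with the vanishing cohomology of the configuration space. We apply a degree argument to a different map, whose zeros are fractional partitions of $P$ into triangles around a common point. The freedom in the choice over each functional is what allows us to count. We choose a single distribution of large entropy, and the zero inherits this entropy (Theorem~\ref{theorem:zero}). We then round the zero to many genuine partitions (Lemma~\ref{lemma:counting}).

The entropy estimate rests on the argument of Boros and F\"uredi \cite{bf} that a deepest point lies in $2/9$ of all triangles; see \cite{bmn} for the sharpness of this constant. Counting perfect matchings through the entropy of a fractional one goes back to Cuckler and Kahn \cite{ck}. The last step of the rounding is Birch's construction \cite{birch}, which also underlies the planar arguments in \cite{hell-birch,soberon}.

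\begin{remark}
The preprint \cite{sarkaria} announces a proof of Sierksma's conjecture. It also states that the same method gives the continuous Tverberg theorem for every $r$, which is now known to be false \cite{frick}. Like \cite{survey,soberon}, we regard the conjecture as open.
\end{remark}

\subsection*{AI use statement} This paper was written by an AI model. The proofs have not been formalized or checked by computer.

\section{Standard preparations}

Put $n=3r-2$. Logarithms are natural, constants in $O(\cdot)$ are absolute, and halfplanes are closed.

Having disjoint convex hulls (that is, no point common to all the parts) is an open condition on a partition. So a small perturbation of $P$ does not increase $\Tv(P)$, and \eqref{eq:all} follows from \eqref{eq:generic}. By Tverberg's theorem and the freedom to enlarge $C$, we may also assume that $r$ is large. From now on $P$ is a generic set of $n$ points and has depth $r+s$.

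For $Q\subset P$, let $\depth_Q(x)$ be the least number of points of $Q$ in a halfplane containing $x$. A \emph{halfplane at $x$} is one whose boundary passes through $x$ and misses $P\setminus\{x\}$. A translation followed by a small rotation shows that the minimum is attained on a halfplane at $x$.

Let $\Omega$ be the set of probability distributions on the ordered triples $t=(p_1,p_2,p_3)\in P^3$ that are invariant under permuting the entries. Repeated entries are allowed. The entropy of $\omega\in\Omega$ is $h(\omega)=-\sum_t\omega(t)\log\omega(t)$. Define
\[
W=\Bigl\{y\in\R^P:\sum_p y_p=0\Bigr\},\qquad
\Phi:\Omega\longrightarrow W,\qquad
\Phi(\omega)_p=\omega\{t:p_1=p\}-\frac1n .
\]
Thus $\Phi(\omega)=0$ means that each entry of a random triple is uniformly distributed on $P$.

\begin{theorem}
\label{theorem:zero}
There are $x\in\R^2$ and $\omega\in\Omega$ with $\Phi(\omega)=0$ such that:
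\begin{enumerate}
\item[(a)] $\omega(t)=0$ whenever $x\notin\conv t$;
\item[(b)] $\omega(t)\le52n^{-3}$ for all $t$, and $\omega(t)\ge\frac13n^{-3}$ whenever $x$ is interior to $\conv t$;
\item[(c)] $\displaystyle h(\omega)\ge\log\frac{2n^3}9+\frac{s^2}{6r^2}-O(1/r)$.
\end{enumerate}
\end{theorem}

We record one consequence. Let $H\ni x$ be a halfplane with $|H\cap P|=r+j$. By (a), a random triple always has an entry in $H$. The expected number of its entries in $H$ is $3(r+j)/n$. Hence
\begin{equation}
\label{eq:two}
\omega\{t:\text{at least two entries of $t$ lie in $H$}\}\le\frac{3(r+j)}n-1=\frac{3j+2}n .
\end{equation}
In particular, the integer $j$ is non-negative, so $\depth_P(x)\ge r$.

\begin{lemma}[Rounding]
\label{lemma:counting}
Let $x$ and $\omega$ be as in Theorem~\ref{theorem:zero}.
\begin{itemize}
\item[$(I)$] If $\depth_P(x)\ge r+n^{4/5}$ (the deep case), then
\[
\log\Tv(P)\ge\frac n3\bigl(h(\omega)-\log(2n)-2\bigr)-O(n^{9/10}\log n).
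\]
\item[$(II)$] If $\depth_P(x)<r+n^{4/5}$ (the shallow case), then $s=O(n^{9/10})$ and
\[
\log\Tv(P)\ge2\log(r-1)!-O(n^{9/10}\log n).
\]
\end{itemize}
\end{lemma}

\begin{proof}[Deduction of Theorem~\ref{theorem:main} from Theorem~\ref{theorem:zero} and Lemma~\ref{lemma:counting}]
In the deep case, (c) gives
\[
\log\Tv(P)\ge\frac{2n}3\log\frac n{3e}+\frac{s^2}{6r}-O(n^{9/10}\log n).
\]
By Stirling's formula the first term is $2\log(r-1)!+O(\log r)$. In the shallow case $s^2/r=O(n^{4/5})$, which the error term absorbs. So \eqref{eq:generic} holds in both cases.
\end{proof}

\section{Proof of Theorem~\ref{theorem:zero} modulo a lemma}

For a probability measure $\mu$ on $\R^2$, let $\delta_\mu(x)$ be the least measure of a halfplane containing $x$.

\begin{lemma}[The median]
\label{lemma:median}
Let $\mu$ have a positive continuous density, and let $\xi_1,\xi_2,\xi_3$ be independent points with distribution $\mu$.
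\begin{itemize}
\item[$(I)$] The function $\delta_\mu$ attains its maximum $\delta$ at a unique point $x$, and $\frac13\le\delta\le\frac12$.
\item[$(II)$] The probability $\theta$ that $x\in\conv\{\xi_1,\xi_2,\xi_3\}$ satisfies
$\frac29+\bigl(\delta-\frac13\bigr)^2\le\theta\le\frac14$.
\item[$(III)$] For every $z\ne x$, the probability that $x\in\conv\{z,\xi_2,\xi_3\}$ lies in $[\frac19,\frac12]$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theorem:zero} modulo Lemma~\ref{lemma:median}]
Fix $0<\sigma\le1$ and let $\gamma_p$ be the Gaussian measure with mean $p$ and covariance $\sigma^2I$. For $y\in W$ put
\[
w_p=\frac{n\,e^{y_p}}{\sum_qe^{y_q}},\qquad \mu_y=\frac1n\sum_pw_p\gamma_p .
\]
Let $x_y,\delta_y,\theta_y$ be given by Lemma~\ref{lemma:median} for $\mu_y$. Since $\delta_y\ge\frac13$, the point $x_y$ lies in a compact set independent of $y$ and $\sigma$. It is the unique maximizer of a jointly continuous function, so it depends continuously on $y$.

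Let $K_y(t)$ be the probability that three independent points with distributions $\gamma_{p_1},\gamma_{p_2},\gamma_{p_3}$ span a triangle containing $x_y$. Then
\begin{equation}
\label{eq:omega}
\omega_y(t)=\frac{w_{p_1}w_{p_2}w_{p_3}K_y(t)}{\theta_yn^3}
\end{equation}
defines a continuous map $W\to\Omega$. Its marginals are
\begin{equation}
\label{eq:marginal}
\omega_y\{t:p_1=p\}=\frac{w_p\kappa_p}{\theta_yn},
\end{equation}
where $\kappa_p\in[\frac19,\frac12]$ is the average over $z\sim\gamma_p$ of the probability in Lemma~\ref{lemma:median}$(III)$.

\emph{The sphere of functionals.} Consider $\lambda_y=\langle y,\Phi(\,\cdot\,)\rangle$. We claim that $\lambda_y(\omega_y)>0$ when $|y|=4n^2$. Put $M=\max_py_p$. Since $\sum_py_p=0$, we have $|y|\le\sum_p|y_p|\le2nM$, so $M\ge2n$. By \eqref{eq:marginal}, the marginal probability of $p$ is at most $\frac92e^{y_p-M}$. Therefore
\[
M-\lambda_y(\omega_y)=\sum_p(M-y_p)\,\omega_y\{t:p_1=p\}
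\le\frac92\sum_p(M-y_p)e^{-(M-y_p)}\le\frac{9n}{2e}<2n,
\]
which proves the claim.

It follows that on the sphere $|y|=4n^2$ the map $y\mapsto\Phi(\omega_y)$ is homotopic in $W\setminus\{0\}$ to the inclusion. So it is non-zero on $\widetilde H^{n-2}$ and cannot factor through the ball as a map to $W\setminus\{0\}$. Hence $\Phi(\omega_y)=0$ for some $y$. For this $y$, formula \eqref{eq:marginal} gives
\[
w_p=\theta_y/\kappa_p\in\bigl[\tfrac49,\tfrac94\bigr].
\]

\emph{Removing the smoothing.} Choose such a $y$ for each $\sigma$. Let $\sigma\to0$ along a sequence for which $x_y,w,\delta_y,\theta_y,K_y$ converge, say to $x,w,\delta,\theta,K$. Formula \eqref{eq:omega} defines a limit $\omega\in\Omega$ with $\Phi(\omega)=0$. We have $K(t)=0$ if $x\notin\conv t$, and $K(t)=1$ if $x$ is interior to $\conv t$. This gives (a). It also gives (b), because $\frac92(\frac94)^3<52$ and $4(\frac49)^3>\frac13$.

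\emph{The entropy.} Since $K\le1$ and the marginals are uniform,
\begin{equation}
\label{eq:entropy}
h(\omega)\ge\log\frac{2n^3}9+\log\frac{9\theta}2-\frac3n\sum_p\log w_p .
\end{equation}
Put $\eta=\delta-\frac13\in[0,\frac16]$ and $u=\frac1{2n}\sum_p|w_p-1|$. By Lemma~\ref{lemma:median}$(II)$,
\[
\log\frac{9\theta}2\ge\log\Bigl(1+\frac92\eta^2\Bigr)\ge4\eta^2 .
\]
For $0<v\le\frac94$ we have $v-1-\log v\ge\frac{(v-1)^2}{2\max(1,v)}\ge\frac29(v-1)^2$. Since $\sum_pw_p=n$, this and the Cauchy--Schwarz inequality give
\[
-\frac3n\sum_p\log w_p\ge\frac2{3n}\sum_p(w_p-1)^2\ge\frac83u^2 .
\]

Let $z$ satisfy $\depth_P(z)=r+s$. No three points of $P$ are collinear, so there is $\rho>0$ such that no line passes within distance $\rho$ of three of them. Every halfplane containing $z$ thus contains $r+s-2$ points of $P$ at distance at least $\rho$ from its boundary. Their total weight is at least $r+s-2-un$. Letting $\sigma\to0$ we obtain $\delta\ge(r+s-2)/n-u$, and so $\eta+u\ge(s-2)/n$. Finally,
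\[
4\eta^2+\frac83u^2\ge\frac85(\eta+u)^2\ge\frac85\cdot\frac{s^2-4s}{9r^2}\ge\frac{s^2}{6r^2}-O(1/r).
\]
Together with \eqref{eq:entropy} this proves (c).
\end{proof}

\section{The halfplane median and the proof of Lemma~\ref{lemma:median}}

Part $(I)$ is standard, compare \cite{rr}. Part $(II)$ is the computation of \cite{bf} with the dependence on $\delta$ retained. We include both proofs.

\begin{proof}[Proof of part (I) of Lemma~\ref{lemma:median}]
The function $\delta_\mu$ is continuous and tends to zero at infinity, so it has a maximizer $x$. Clearly $\delta\le\frac12$. Let $U$ be the compact set of inner unit normals of the halfplanes of measure $\delta$ with $x$ on the boundary.

Suppose that $0\notin\conv U$. Then some vector $v$ has negative inner product with all of $U$. Moving $x$ slightly along $v$ strictly increases the measure of the halfplanes with normals near $U$, and keeps the measure of all the others above $\delta$. This contradicts maximality, so $0\in\conv U$.

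If $\delta=\frac12$, then $U$ is the whole circle. If $\delta<\frac12$, then $U$ has no antipodal pair. In either case there are three halfplanes $H_1,H_2,H_3$ of measure $\delta$, with $x$ on their boundaries, whose normals have $0$ in the interior of their convex hull. Their interiors cover $\R^2\setminus\{x\}$, so $\delta\ge\frac13$. Any $z\ne x$ lies in a halfplane strictly smaller than some $H_i$, so $\delta_\mu(z)<\delta$.
\end{proof}

\begin{proof}[Proof of part (II) of Lemma~\ref{lemma:median}]
Let $\nu$ be the distribution of the direction of $\xi_1-x$. Put
\[
g(\alpha)=\nu\bigl((\alpha,\alpha+\pi)\bigr)-\tfrac12,\qquad a=\tfrac12-\delta .
\]
Then $g(\alpha+\pi)=-g(\alpha)$ and $|g|\le a$. Almost surely, exactly one of two random directions lies in the half-turn following the other, so $\int g\,d\nu=0$. Almost surely, a triangle misses $x$ if and only if one vertex, necessarily unique, has the other two in the half-turn following it. Hence
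\[
\theta=1-3\int\bigl(g+\tfrac12\bigr)^2d\nu=\tfrac14-3\int g^2\,d\nu\le\tfrac14 .
\]

On a half-turn, define the probability measure $\bar\nu(I)=\nu(I)+\nu(I+\pi)$. Then $|dg|\le d\bar\nu$ and $\int g^2d\bar\nu=\int g^2d\nu$. The halfplanes $H_1,H_2,H_3$ give three directions where $g=-a$. These alternate on the circle with their antipodes, where $g=a$. So a suitable half-turn splits into three arcs, on each of which $g$ passes between $-a$ and $a$. On each such arc $I$,
\[
\int_I(a^2-g^2)\,d\bar\nu\ge\Bigl|\int_I(a^2-g^2)\,dg\Bigr|=\tfrac43a^3 .
\]
Therefore $\int g^2d\nu\le a^2-4a^3$. With $a=\frac16-\eta$ and $0\le\eta\le\frac16$ we get
\[
\theta\ge\tfrac14-3a^2+12a^3=\tfrac29+3\eta^2-12\eta^3\ge\tfrac29+\eta^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of part (III) of Lemma~\ref{lemma:median}]
Measure angles at $x$ from the ray opposite to $z$. Let $F(\alpha)$ and $G(\alpha)$ be the measures of the sectors $(0,\alpha)$ and $(-\alpha,0)$. The probability in question equals
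\[
2\int_0^\pi G(\pi-\alpha)\,dF(\alpha).
\]
It is at most $2F(\pi)G(\pi)\le\frac12$. Since $F(\alpha)+G(\pi-\alpha)\ge\delta$ and $F(\pi)\ge\delta$, it is at least $2\int_0^\delta(\delta-v)\,dv=\delta^2\ge\frac19$.
\end{proof}

\section{The completion lemma and the order around $x$}
\label{section:order}

From now on $x$ and $\omega$ are as in Theorem~\ref{theorem:zero}. In particular, $x\in\conv P$.

\begin{lemma}[Completion]
\label{lemma:completion}
There is a set $S_0\subset P$ of at most four points with the following property. Let $\mathcal F$ be a family of $k$ disjoint triples in $P\setminus S_0$ whose triangles contain $x$, and let $Q$ be the set of the remaining points of $P$. If $\depth_Q(x)\ge r-k$, then $\mathcal F$ is contained in a Tverberg partition of $P$.
\end{lemma}

\begin{proof}
Intersect all the sets $\conv R$, $R\subset P$, that contain $x$, and let $x'$ be an extreme point of the intersection. If $x'\in P$, put $S_0=\{x'\}$. Otherwise $x'$ lies in the relative interiors of two non-parallel edges of these convex hulls, since it would not be extreme if all the edges through it were on one line. In this case let $S_0$ consist of their four endpoints. Thus $S_0$ splits into $i\in\{1,2\}$ parts whose convex hulls contain $x'$.

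The triangles of $\mathcal F$ contain $x'$. Moreover, $\depth_Q(x')\ge r-k$. Indeed, if $H\ni x'$ is a halfplane, then $x'\notin\conv(Q\setminus H)$, and so $x\notin\conv(Q\setminus H)$. Some halfplane containing $x$ therefore misses $Q\setminus H$, which gives $|Q\cap H|\ge r-k$.

The set $Q\setminus S_0$ has $3q$ points, where $q=r-k-i$. A halfplane at $x'$ contains exactly $i$ points of $S_0$, and hence at least $q$ points of $Q\setminus S_0$. Number these $3q$ points cyclically around $x'$ and form the triples $\{j,j+q,j+2q\}$. If one of their triangles missed $x'$, then the complement of a halfplane at $x'$ would contain $2q+1$ consecutive points, which is impossible. These $q$ triples, the $i$ parts of $S_0$, and $\mathcal F$ form the required partition.
\end{proof}

Let $S$ consist of $S_0$, the point $x$ if it belongs to $P$, and all pairs in $P\setminus\{x\}$ that are collinear with $x$. By genericity, $|S|\le8$.

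Fix a halfplane $H_0$ at $x$ with $|H_0\cap P|=\depth_P(x)$. Call a point of $P\setminus S$ \emph{negative} if it lies in $H_0$, and \emph{positive} otherwise. Order $P\setminus S$ by the angle in $(0,\pi)$ from $\partial H_0$ to the line through $x$ and the point. These angles are distinct.

Every halfplane at $x$ determines a \emph{cut} of this order. It contains the points of one sign before the cut and the points of the other sign after the cut. Consequently, three points of $P\setminus S$ span a triangle containing $x$ if and only if their signs alternate, and then $x$ is interior to the triangle.

\section{Proof of the deep case of Lemma~\ref{lemma:counting}}

\begin{proof}[Proof of part (I) of Lemma~\ref{lemma:counting}]
Put $b=\lceil n^{7/10}\rceil$ and $\varepsilon=(b+1)n^{-4/5}$. Divide $P\setminus S$ into $O(n^{3/10})$ \emph{blocks} of at most $b$ consecutive points. A \emph{class} is a nonempty set consisting of all the points of one sign in one block. A \emph{type} is a set of three classes from three different blocks with alternating signs. There are $O(n^{9/10})$ types. A triple has type $T$ if it has one point in each class of $T$, and its triangle then contains $x$ in the interior.

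Let $f_T$ be $n/3$ times the $\omega$-probability of having type $T$. The marginals are uniform, so
\begin{equation}
\label{eq:class}
\sum_{T\ni V}f_T\le|V|\quad\text{for every class }V.
\end{equation}
A triple of positive probability that has no type either meets $S$ or has two entries in one block. There are $O(bn^2)$ such triples. By (b), their total probability is $O(b/n)$. Hence $\sum_Tf_T=n/3-O(b)$.

Put $m_T=\lfloor(1-\varepsilon)f_T\rfloor$ and $k=\sum_Tm_T$. Then $r-k=O(n^{9/10})$. Consider the families $\mathcal F$ of $k$ disjoint triples with exactly $m_T$ triples of each type $T$.

\emph{Every such family can be completed.} Let $Q$ be the set of points not covered by $\mathcal F$. Let $H$ be a halfplane at $x$ with $|H\cap P|=r+j$, so that $j\ge n^{4/5}$. Each triple of $\mathcal F$ has one or two points in $H$. If $k_2$ of them have two, then $|H\cap Q|=r+j-k-k_2$. We must show that $k_2\le j$.

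The cut of $H$ divides at most one block, and at most $b$ triples of $\mathcal F$ meet that block. Every class in the other blocks lies inside $H$ or is disjoint from it. By \eqref{eq:two}, the sum of $f_T$ over the types with two classes inside $H$ is at most $j+1$. Therefore
\[
k_2\le b+(1-\varepsilon)(j+1)\le j,
\]
and Lemma~\ref{lemma:completion} applies. A Tverberg partition contains at most $\binom rk\le r^{r-k}$ of our families. Denoting the number of families by $N$, we get
\begin{equation}
\label{eq:TvN}
\log\Tv(P)\ge\log N-O(n^{9/10}\log n).
\end{equation}

\emph{The number of families.} Put $u_V=|V|-\sum_{T\ni V}m_T$, which is non-negative by \eqref{eq:class}. In each class $V$ choose disjoint ordered lists of lengths $m_T$, one for each $T\ni V$. For each type, form triples from the entries in equal positions of its three lists. Every family arises $\prod_Tm_T!$ times, so
\[
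N=\prod_V\frac{|V|!}{u_V!}\Big/\prod_Tm_T! .
\]
We have $\log|V|!\ge|V|\log|V|-|V|$ and $\sum_V\log u_V!\le(n-3k)\log n$. Also,
\[
\log m_T!\le m_T\log m_T-m_T+O(\log n)\le f_T\log f_T-m_T+O(\log n),
\]
with the convention $0\log0=0$. It follows that
\begin{equation}
\label{eq:N}
\log N\ge\sum_V|V|\log|V|-\sum_Tf_T\log f_T-\frac{2n}3-O(n^{9/10}\log n).
\end{equation}

\emph{Comparison with the entropy.} A set of $m$ ordered triples of total probability $\beta$ contributes at most $\beta\log(m/\beta)$ to $h(\omega)$. For a type $T$ we have $m=6\prod_{V\in T}|V|$ and $\beta=3f_T/n$. The triples without a type contribute $O(\frac bn\log n)$. Using \eqref{eq:class}, we obtain
\begin{align*}
\frac n3h(\omega)&\le\sum_Tf_T\log\frac{2n\prod_{V\in T}|V|}{f_T}+O(b\log n)\\
&\le\frac n3\log(2n)+\sum_V|V|\log|V|-\sum_Tf_T\log f_T+O(b\log n).
\end{align*}
Combined with \eqref{eq:TvN} and \eqref{eq:N}, this proves $(I)$.
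\end{proof}

\section{Three clusters and the proof of the shallow case of Lemma~\ref{lemma:counting}}

\begin{proof}[Proof of part (II) of Lemma~\ref{lemma:counting}]
Now $|H_0\cap P|=r+j$ with $0\le j<n^{4/5}$. By (b), a triangle spanned by $P\setminus S$ and containing $x$ has probability at least $2n^{-3}$, counting its six orderings. So by \eqref{eq:two}, only $O(n^{14/5})$ such triangles have two negative vertices.

\emph{Three clusters.} Let $q_1<\dots<q_m$ be the negative points. Then $r-8\le m\le r+n^{4/5}$. Put $\ell=\lceil n^{9/10}\rceil$ and define the following sets:
\begin{itemize}
\item $A$ consists of the positive points before $q_{\ell+1}$;
\item $B=\{q_{\ell+1},\dots,q_{m-\ell}\}$;
\item $C$ consists of the positive points after $q_{m-\ell}$;
\item $G$ consists of the remaining positive points.
\end{itemize}
Every triangle with one vertex in each of $A,B,C$ contains $x$.

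A point of $G$ has at least $\ell$ negative points on each side in the order. So it is the positive vertex of at least $\ell m/2$ triangles that contain $x$ and have two negative vertices. Hence $|G|=O(n^{9/10})$.

Cutting just after $q_{m-\ell}$ gives a halfplane $H_A$ at $x$ that meets $P\setminus S$ in $A$, $G$, and the last $\ell$ negative points. Cutting just before $q_{\ell+1}$ gives a halfplane $H_C$ at $x$ that meets $P\setminus S$ in $C$, $G$, and the first $\ell$ negative points. Since $\depth_P(x)\ge r$, there is an integer $E=O(n^{9/10})$ such that
\[
|A|,\,|B|,\,|C|\ge r-E .
\]
The three sets are disjoint, so each has at most $r+2E$ points. Thus each of $H_0,H_A,H_C$ contains at most $r+O(n^{9/10})$ points of $P$. These three halfplanes cover the plane, and therefore $s=O(n^{9/10})$.

\emph{Counting.} Put $k=r-3E$. Choose a $k$-element subset $A^*\subset A$ that omits the first $E$ and the last $E$ points of $A$. Choose $B^*$ and $C^*$ in the same way, and put $Q=P\setminus(A^*\cup B^*\cup C^*)$. We claim that $\depth_Q(x)\ge r-k$.

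Let $H$ be a halfplane at $x$. It contains one of $A,B,C$ entirely, since otherwise a triangle with one vertex in each of them would miss $x$. The argument below is symmetric in the three sets, so assume that $A\subset H$. If $H$ misses $B^*\cup C^*$, then
\[
|H\cap Q|=|H\cap P|-k\ge r-k .
\]
Otherwise $H$ meets, say, $B^*$. All the points of $B$ have the same sign, so $H\cap B$ is an initial or a final segment of $B$. It therefore contains at least $E$ points of $B\setminus B^*$, and
\[
|H\cap Q|\ge|A|-k+E\ge r-k .
\]
This proves the claim.

There are $(k!)^2$ ways to split $A^*\cup B^*\cup C^*$ into triples with one point in each of the three sets. By Lemma~\ref{lemma:completion}, each of them extends to a Tverberg partition of $P$, and these partitions are distinct. Hence
\[
\log\Tv(P)\ge2\log k!\ge2\log(r-1)!-6E\log r,
\]
which proves $(II)$.
\end{proof}

\end{document}
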